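\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\la{\langle}
\def\ra{\rangle}
\def\p{\partial}
\def\n{\nabla}
\def\mS{\mathbb{S}}
\def\R{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\by{\mathbf{y}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Spacelike CMC surfaces at null-infinity]{A short proof of the boundary behaviors of spacelike CMC surfaces at the null-infinity of Schwarzschild spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorems of Li, Shi and Tam on the Taylor expansion of a spacelike constant mean curvature (CMC) surface at the future null-infinity of Schwarzschild spacetime, and on the decay of its traceless second fundamental form. Both follow from one formula for the shape operator in terms of the components of the unit normal. We also show that their compatibility condition for the boundary value $f$ is the linear equation $\Delta(\Delta+2)f=0$ on $\mS^2$. As a consequence, an entire spacelike graph of mean curvature one in Minkowski spacetime which is $C^4$ up to null-infinity is a hyperboloid.
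\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

This note concerns spacelike constant mean curvature (CMC) surfaces which reach the future null-infinity $\mathcal I^+$ of the Schwarzschild spacetime of mass $m\ge0$. Here a surface means a three dimensional hypersurface, and its mean curvature $H$ is the average of its principal curvatures.

The spherically symmetric (SSCMC) examples are described by Brill-Cavallo-Isenberg \cite{BCI} and Lee-Lee \cite{LL}. Li, Shi and Tam \cite{LST} studied surfaces without symmetry. Let $v$ be the retarded time and $s=r^{-1}$. Consider a spacelike graph
$$
\Sigma=\{v=-P(\by,s)\},
$$
where $P$ is smooth on $\mS^2\times(0,s_0]$. The first main theorem of \cite{LST} is the following.

\begin{thm}[Li-Shi-Tam]\label{t-1}
Suppose $H=1$ and $P$ is $C^4$ up to $s=0$. Put $f=P(\cdot,0)$.
\begin{enumerate}
\item[(i)] At $s=0$, the functions $P_s,P_{ss},P_{sss}$ are explicit expressions in $f$ and its derivatives on $\mS^2$.
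\item[(ii)] Two such surfaces can have the same $f$ and different $P_{ssss}(\cdot,0)$.
\item[(iii)] $f$ satisfies a compatibility condition, namely \eqref{e-compat} below.
\item[(iv)] If $P$ is smooth up to $s=0$, then $f$ and $P_{ssss}(\cdot,0)$ determine its whole Taylor series at $s=0$.
\end{enumerate}
\end{thm}

The second one concerns the traceless second fundamental form $\mathring A$. Let $G$ be the induced metric and $\cS$ its scalar curvature. Let
$$
\cE=\{\,b+\mathbf a\cdot\by:\ b\in\R,\ \mathbf a\in\R^3\,\}
$$
be the span of the first four eigenfunctions of the Laplacian $\Delta$ of $\mS^2$.

\begin{thm}[Li-Shi-Tam]\label{t-2}
Suppose $P$ is smooth up to $s=0$ and $H=1+O(s^3)$. Then $|\mathring A|_G=O(s)$, and the following hold.
\begin{enumerate}
\item[(a)] The conditions $|\mathring A|_G=O(s^2)$, $f\in\cE$ and $|\mathring A|_G=O(s^3)$ are equivalent. When $H=1$, so is $|\cS+6|=O(s^6)$.
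\item[(b)] Let $m>0$. Then $|\mathring A|_G=O(s^4)$ if and only if $f$ is constant and $P_{ssss}(\cdot,0)=-\frac92m$.
\end{enumerate}
\end{thm}

We prove both theorems, together with the version of Theorem \ref{t-1} for variable $H$, without using any result of \cite{LST}. The idea is to take as unknowns the $s$-component $W$ and the spherical component $X$ of the rescaled unit normal. The shape operator is linear in $W$ and $X$, and its trace is
$$
3H=3W-sW_s-s\dv X .
$$
This shortens the argument in three places.
\begin{enumerate}
\item[(1)] Integration over $\mS^2$ shows that $\Sigma$ remains spacelike at $\mathcal I^+$. In \cite[Proposition 3.3]{LST} this requires barriers and a comparison principle.
\item[(2)] The coefficient of $s^k$ gives one recursion, which contains (i), (iii) and (iv). It replaces three successive differentiations of the equation, a limiting argument for terms with fifth derivatives, and a separate induction on the squared equation.
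\item[(3)] Theorem \ref{t-2} is read off from one block column of the shape operator. We need no Christoffel symbols and no comparison with hyperboloids in Minkowski spacetime.
\end{enumerate}

It is left open in \cite[Remark 3.4]{LST} whether the compatibility condition has solutions outside $\cE$. A few more lines show that it has none.

\begin{thm}\label{t-3}
The condition in Theorem \ref{t-1}(iii) is $\Delta(\Delta+2)f=0$. Hence if $H=1$ and $P$ is $C^4$ up to $s=0$, then $f\in\cE$.
\end{thm}

Thus for $H=1$ the equivalent conditions in Theorem \ref{t-2}(a) always hold. To our knowledge Theorem \ref{t-3} is new. CMC surfaces with arbitrary smooth boundary value were constructed by Treibergs \cite{Treibergs} for $m=0$, and near $\mathcal I^+$ by Tam \cite{Tam} for $m>0$. Tam points out, on the basis of \cite{LST}, that $C^4$ regularity should not be expected. By Theorem \ref{t-3} it fails whenever $f\notin\cE$.

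Several ingredients are known. The coordinates, and the use of the product structure of the unphysical metric, are taken from \cite{LST}. The divergence form of the mean curvature equation is classical, and in spherical symmetry it gives the first integral of \cite{BCI,LL}. Recursions which degenerate at one order are familiar in problems at conformal infinity; see for example \cite{AC,HanWang}. In Bondi coordinates adapted to the cut, the first two Taylor coefficients of the graph appear in \cite{CJL}; see \cite[\S4]{CT}. Finally, the traceless Hessian of $f$ is, up to a factor, the shear of the cut, and its vanishing singles out the translations among the supertranslations \cite{NP}.

Section \ref{s-prelim} contains the formula for the shape operator. Section \ref{s-null} treats the symmetric examples, then Theorems \ref{t-1} and \ref{t-2}, and ends with Theorem \ref{t-3} and a uniqueness result in Minkowski spacetime.

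\section{Preliminary}\label{s-prelim}

The symbols $\n$, $\dv$, $\Delta$, $\la\cdot,\cdot\ra$ and $|\cdot|$ refer to the round metric $\sigma$ of $\mS^2$, and $I$ denotes the identity. For a function or tensor $\phi$ on $\mS^2$ depending on $s$, we write $\phi_s=\p_s\phi$, while $\phi_k$ for $k=0,1,2,\dots$ is the coefficient of $s^k$ in its expansion at $s=0$. Thus $P_0=f$ and $k!\,P_k=\p_s^kP(\cdot,0)$.

\subsection{The compactified metric}

Let $v=t-r-2m\log(\frac r{2m}-1)$, with $v=t-r$ if $m=0$. In the region $r>2m$ the Schwarzschild metric is
$$
g=s^{-2}\bar g,\qquad \bar g=\sigma+2\,dv\,ds-q\,dv^2,\qquad q=s^2(1-2ms),
$$
and $\p_v=\p_t$ is future directed. The metric $\bar g$ is a Lorentzian product, smooth up to $\mathcal I^+=\{s=0\}$. Denote the connections of $g,\bar g$ by $D,\bar D$.

The $\bar g$-gradient of $v+P$ is $N=\n P+(1+qP_s)\p_s+P_s\p_v$. So $\Sigma$ is spacelike exactly when
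\begin{equation}\label{e-L}
L:=-\bar g(N,N)=-2P_s-qP_s^2-|\n P|^2
\end{equation}
is positive. Put
\begin{equation}\label{e-WX}
w=L^{-\frac12},\qquad X=w\n P,\qquad W=w(1+qP_s).
\end{equation}
Then $X$ and $W$ are the spherical component and the $s$-component of $\nu=wN$. The unit normal $\mathbf n=-s\nu$ for $g$ is future directed, since $g(\mathbf n,\p_v)=-w/s<0$.

\subsection{Shape operator and mean curvature equation}

We regard the second fundamental form as the endomorphism $A(e)=D_e\mathbf n$, so that $3H=\tr A$ and $\mathring A=A-HI$. Using $(\by,s)$ as coordinates on $\Sigma$, we write a tangent vector $e$ as a column $(V,a)$, where $V\in T\mS^2$ is its spherical component and $a=ds(e)$.

\begin{lma}\label{l-shape}
In these coordinates,
\begin{equation}\label{e-shape}
A=WI-s\begin{pmatrix}\n X& X_s\\[2pt] \la \n W+\frac12q'X,\,\cdot\,\ra& W_s\end{pmatrix}.
\end{equation}
In particular,
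\begin{equation}\label{e-H}
3H=3W-sW_s-s\dv X.
\end{equation}
\end{lma}

\begin{proof}
Since $\bar g(e,\mathbf n)=0$, the rule for a conformal change of metric gives
$$
D_e\mathbf n=\bar D_e\mathbf n-s^{-1}ds(e)\,\mathbf n-s^{-1}ds(\mathbf n)\,e=We-s\bar D_e\nu .
$$
As $\bar g$ is a product, the spherical component of $\bar D_e\nu$ is $\n_VX+aX_s$. This gives the first row.

The $\bar g$-gradient of $s$ is $\p_v+q\p_s$, and the Lie derivative of $\bar g$ along it is $q'(\bar g-\sigma)$. Hence $\bar D^2s=\frac12q'(\bar g-\sigma)$, and
$$
ds(\bar D_e\nu)=e(W)-\bar D^2s(e,\nu)=\la\n W,V\ra+aW_s+\tfrac12q'\la X,V\ra .
$$
This gives the second row. Equation \eqref{e-H} is the trace of \eqref{e-shape}.
\end{proof}

\section{Behaviors at future null-infinity}\label{s-null}

\subsection{Spherically symmetric surfaces}

If $P$ depends only on $s$, then $X=0$, and by \eqref{e-H} we have $H=1$ exactly when $W=1+cs^3$ for a constant $c$. The next proposition shows how $c$ enters $P$, and proves Theorem \ref{t-1}(ii).

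\begin{prop}\label{p-SS}
\begin{enumerate}
\item[(i)] For every $c\in\R$ there is an SSCMC surface near $s=0$ with $H=1$, $f=0$ and $W=1+cs^3$, such that $P$ is smooth up to $s=0$.
\item[(ii)] Let $\Sigma$ be any spacelike graph with $P$ smooth up to $s=0$. Suppose $\n P=O(s^2)$ and $W=1+cs^3+O(s^4)$, where $c$ may depend on $\by$. Then $P_{ssss}(\cdot,0)=6c-\frac92m$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For small $s\ge0$ let $U=1+cs^3$ and $\rho=\sqrt{U^2+q}$. Define $P$ by
$$
P(0)=0,\qquad P_s=-\frac1{\rho(\rho+U)}.
$$
Since $q=\rho^2-U^2$, we get $1+qP_s=U/\rho$ and $L=-P_s(2+qP_s)=\rho^{-2}$. So the graph is spacelike and $W=U$.

(ii) By \eqref{e-L} and \eqref{e-WX},
$$
-2P_s=W^{-2}(1+qP_s)^2+qP_s^2+O(s^4).
$$
Hence $P_s=-\frac12+O(s^2)$. Putting this back into the right side gives $P_s=-\frac12+\frac38q+cs^3+O(s^4)$, in which $s^3$ has coefficient $c-\frac34m$.
\end{proof}

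\subsection{General surfaces (I): the Taylor expansion}

We now allow $H$ to vary, as in \cite[Theorem 3.1]{LST}. The case $H=1$ of the following theorem gives parts (i), (iii) and (iv) of Theorem \ref{t-1}.

\begin{thm}\label{t-expansion}
Suppose $P$ is $C^4$ and $H$ is continuous up to $s=0$, with $H_0>0$.
\begin{enumerate}
\item[(a)] $L_0=H_0^{-2}$, and $H$ has an expansion $\sum_{k=0}^3H_ks^k+o(s^3)$.
\item[(b)] $P_1,P_2,P_3$ are given successively by
\begin{align*}
P_1&=-\tfrac12\bigl(H_0^{-2}+|\n f|^2\bigr),\\
w_1&=\tfrac32H_1+\tfrac12\dv(H_0\n f),\\
2P_2&=H_0^{-3}w_1-\la\n f,\n P_1\ra,\\
w_2&=3H_2+\dv(w_1\n f+H_0\n P_1)-H_0P_1,\\
6P_3&=2H_0^{-3}w_2-3H_0^{-4}w_1^2-2\la\n f,\n P_2\ra-|\n P_1|^2-P_1^2 .
\end{align*}
In particular, for $k=1,2$, we have $H_k=0$ if and only if $P_{k+1}$ has the value obtained by putting $H_k=0$ in these formulas.
\item[(c)] The functions in (b) satisfy the compatibility condition
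\begin{equation}\label{e-compat}
3H_3+\dv X_2=0,\quad\text{where }X_2=w_2\n f+w_1\n P_1+H_0\n P_2 .
\end{equation}
\item[(d)] If $P$ is smooth up to $s=0$, then so is $H$, and each $P_k$ is an expression in $f$, $P_4$, $H_0,\dots,H_{k-1}$ and their derivatives on $\mS^2$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{e-WX}, $L^{\frac32}(W_s+\dv X)$ is bounded. Multiplying \eqref{e-H} by $L^{\frac32}$ and letting $s\to0$ gives $H_0L_0^{3/2}=L_0$. So the continuous function $H_0^2L_0$ takes only the values $0$ and $1$, and is therefore constant on $\mS^2$. Integrating \eqref{e-H} over $\mS^2$ gives
$$
\frac d{ds}\Bigl(s^{-3}\int_{\mS^2}W\Bigr)=-3s^{-4}\int_{\mS^2}H=O(s^{-4}),
$$
so $\int_{\mS^2}W$ is bounded as $s\to0$. If $L_0\equiv0$, then $W\to+\infty$ uniformly, which is impossible. Thus $L_0=H_0^{-2}$ and $w_0=W_0=H_0$.

It follows that $w,W,X$ are $C^3$ up to $s=0$. The functions $W_s$ and $\dv X$ are $C^2$, and they carry a factor $s$ in \eqref{e-H}. So every term of \eqref{e-H} has an expansion with remainder $o(s^3)$. This proves (a). If $P$ is smooth up to $s=0$, then so are $w,W,X$ and $H$.

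Compare the coefficients of $s^k$ in \eqref{e-H}, \eqref{e-WX} and \eqref{e-L}. For $k\le3$, and for all $k$ in the smooth case, we obtain
\begin{align}
(3-k)W_k&=3H_k+\dv X_{k-1},\qquad X_{k-1}=\sum_{i+j=k-1}w_i\n P_j,\label{e-R1}\\
w_k&=W_k-(qwP_s)_k,\label{e-R2}\\
-2(k+1)P_{k+1}&=\bigl(w^{-2}+|\n P|^2+qP_s^2\bigr)_k .\label{e-R3}
\end{align}
Suppose $P_0,\dots,P_k$ and $w_0,\dots,w_{k-1}$ are known. Since $q=O(s^2)$, the terms containing $q$ are then known too. If $k\ne3$, the three equations give in turn $W_k$, $w_k$ and $P_{k+1}$.

The steps $k=0,1,2$ are the formulas in (b), because
$$
L=w^{-2}=H_0^{-2}-2H_0^{-3}w_1s+(3H_0^{-4}w_1^2-2H_0^{-3}w_2)s^2+O(s^3).
$$
For $k=3$ the left side of \eqref{e-R1} vanishes, which is (c). If $P_4$ is given, then $w_3$ is known from $w=L^{-1/2}$, and the recursion continues for all $k\ge4$. This is (d).
\end{proof}

\begin{rem}
(i) The whole sphere was used only to exclude $L_0=0$. If $P$ is defined over an open subset of $\mS^2$, the same proof shows that $L_0$ is $0$ or $H_0^{-2}$ at each point, and that (b)--(d) hold wherever $L_0>0$. This is the local form stated in \cite{LST}.

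(ii) For $H=1$ the formulas in (b) agree with \cite[Corollary 3.1]{LST}. For general $H_0$ they correct some misprints in the arXiv version of \cite[Theorem 3.1(b)]{LST}. For example, the coefficient of $H_0^{-3}\la\n H_0,\n f\ra$ in $P_{ss}$ is $-\frac12$.
\end{rem}

\subsection{General surfaces (II): the decay of $\mathring A$}

For Theorem \ref{t-2} we express the first coefficients of $W$ and $X$ through the traceless Hessian of $f$. Put
$$
\xi=\n f,\qquad \mu=\tfrac12\Delta f,\qquad T=\n\xi-\mu I,\qquad Z=T\xi .
$$
Since $\mS^2$ has curvature one, $\dv\n^2f=\n\Delta f+\n f$. Hence
\begin{equation}\label{e-divT}
\dv T=\n\mu+\xi,\qquad \dv\dv T=\tfrac12\Delta(\Delta+2)f .
\end{equation}
The eigenvalues of $-\Delta$ are $l(l+1)$, so the kernel of $\Delta(\Delta+2)$ is $\cE$. Also $\n^2(\mathbf a\cdot\by)=-(\mathbf a\cdot\by)\sigma$. Therefore
\begin{equation}\label{e-kernel}
T=0\iff\Delta(\Delta+2)f=0\iff f\in\cE .
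\end{equation}

\begin{lma}\label{l-coeff}
Suppose $P$ is $C^4$ up to $s=0$ and $H=1+O(s^3)$. Then
$$
W_0=1,\quad W_1=\mu,\quad W_2=-\dv Z,\qquad X_0=\xi,\quad X_1=-Z,
$$
\begin{equation}\label{e-X2}
2X_2=(1+|\xi|^2)\dv T-2(\dv Z)\xi+\n\la Z,\xi\ra .
\end{equation}
\end{lma}

\begin{proof}
By Theorem \ref{t-expansion}, $w_0=W_0=1$, $w_1=W_1=\mu$ and $P_1=-\frac12(1+|\xi|^2)$. So $\n P_1=-Z-\mu\xi$ and $X_1=\mu\xi+\n P_1=-Z$. Then \eqref{e-R1} gives $W_2$, and Theorem \ref{t-expansion}(b) gives
$$
w_2=-\dv Z-P_1,\qquad 2P_2=-2\mu P_1+\la Z,\xi\ra .
$$
Consequently
\begin{align*}
2X_2&=2w_2\xi+2\mu\n P_1+2\n P_2\\
&=-2P_1(\xi+\n\mu)-2(\dv Z)\xi+\n\la Z,\xi\ra,
\end{align*}
which is \eqref{e-X2} by \eqref{e-divT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-2}]
By Theorem \ref{t-expansion}(a), $L>0$ up to $s=0$. So $\gamma=s^2G=\bar g|_\Sigma$ is a Riemannian metric on the compact manifold $\mS^2\times[0,s_0]$, and is uniformly equivalent to $\sigma+ds^2$. Take a $\gamma$-orthonormal basis whose first two vectors are tangent to $\mS^2$. In this basis $\mathring A$ is a symmetric traceless matrix, so its third column is determined linearly by the first two. Hence $|\mathring A|_G=(\tr\mathring A^2)^{1/2}$ is uniformly comparable to the norm of the restriction of $\mathring A$ to $T\mS^2$. By the first block column of \eqref{e-shape}, this means that
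\begin{equation}\label{e-norm}
C^{-1}|\mathring A|_G\le|E|+|Y|\le C|\mathring A|_G
\end{equation}
for a constant $C$, where
$$
E=(W-H)I-s\n X,\qquad Y=s\n W+s^2(1-3ms)X .
$$
All these quantities are smooth up to $s=0$, so their expansions may be differentiated along $\mS^2$.

By Lemma \ref{l-coeff}, $E=-sT+O(s^2)$ and $Y=O(s^2)$. Thus $|\mathring A|_G=O(s)$. Moreover $|\mathring A|_G=O(s^2)$ if and only if $T=0$, that is, $f\in\cE$.

Suppose $T=0$. Then $\n\xi=\mu I$, and $\n\mu=-\xi$ by \eqref{e-divT}. Lemma \ref{l-coeff} and \eqref{e-compat} give
$$
W=1+\mu s+W_3s^3+O(s^4),\qquad X=\xi+O(s^3),\qquad H=1+O(s^4).
$$
Therefore
\begin{equation}\label{e-EY}
E=s^3W_3I+O(s^4),\qquad Y=-3ms^3\,\n f+O(s^4),
\end{equation}
and $|\mathring A|_G=O(s^3)$. Since $g$ is Ricci flat, the Gauss equation reads $\cS+6H^2=|\mathring A|_G^2$. This proves (a).

Each of the two conditions in (b) implies $T=0$, so we may use \eqref{e-EY}. For $m>0$ it shows that $|\mathring A|_G=O(s^4)$ if and only if $f$ is constant and $W_3=0$. When $f$ is constant, $\mu=0$ and $P_1=-\frac12$, so $\n P=O(s^2)$. Proposition \ref{p-SS}(ii) then gives $P_{ssss}(\cdot,0)=6W_3-\frac92m$, and (b) follows.
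\end{proof}

\subsection{Applications}

Theorems \ref{t-1} and \ref{t-2} are now proved. We use \eqref{e-X2} once more to solve the compatibility condition. In view of \eqref{e-kernel}, Theorem \ref{t-3} is the case $H=1$ of the following.

\begin{thm}\label{t-linear}
Suppose $P$ is $C^4$ up to $s=0$ and $H=1+O(s^3)$. Then $\dv X_2=\frac14\Delta(\Delta+2)f$, so that \eqref{e-compat} reads
$$
\Delta(\Delta+2)f=-12H_3 .
$$
\end{thm}

\begin{proof}
We identify tensors by $\sigma$ and take divergences in the first slot. Since $T(\n|\xi|^2)=2T(T+\mu I)\xi=2\n_Z\xi$, we have
$$
\dv(|\xi|^2T)=|\xi|^2\dv T+2\n_Z\xi,\qquad \dv(Z\otimes\xi)=(\dv Z)\xi+\n_Z\xi .
$$
So \eqref{e-X2} can be written as
$$
2X_2=\dv\bigl(T+|\xi|^2T+\la Z,\xi\ra\sigma-2Z\otimes\xi\bigr).
$$
Because $T$ is symmetric and traceless in dimension two,
$$
|\xi|^2T+\la Z,\xi\ra\sigma=\xi\otimes Z+Z\otimes\xi,
$$
as one sees in an orthonormal basis with $\xi=|\xi|e_1$. Hence
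$$
2X_2=\dv T+\dv(\xi\otimes Z-Z\otimes\xi).
$$
The double divergence of a $C^2$ antisymmetric tensor is zero. The result now follows from \eqref{e-divT}.
\end{proof}

\begin{rem}
For $H=1$, \eqref{e-compat} is the same condition as the one in \cite[Corollary 3.1]{LST}. Indeed, using $w=L^{-1/2}$ and $L_s=-\Delta f$ at $s=0$, the expression required to vanish there equals
$$
-4\dv X_2-\tfrac32L_s\bigl(L_{ss}+\tfrac12L_s^2+4\Delta P_s-4P_s-2\la\n L_s,\n f\ra\bigr),
$$
and the bracket is zero by the formula for $w_2$ in Theorem \ref{t-expansion}(b).
\end{rem}

Finally, the hypothesis on the scalar curvature can be dropped from the uniqueness result \cite[Theorem 3.3]{LST}. The maximum principle step below is the one used there.

\begin{cor}
Let $t=u(\mathbf x)$, $\mathbf x\in\R^3$, be an entire spacelike graph with $H=1$ in Minkowski spacetime. If $P=r-u$ is $C^4$ up to $s=0$, then $u=b+\sqrt{1+|\mathbf x+\mathbf a|^2}$ for some $b\in\R$ and $\mathbf a\in\R^3$.
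\end{cor}

\begin{proof}
By Theorem \ref{t-3}, $f=-b-\mathbf a\cdot\by$ for some $b$ and $\mathbf a$. Let $u^0=b+\sqrt{1+|\mathbf x+\mathbf a|^2}$. Then $u-u^0\to0$ uniformly as $r\to\infty$. Both graphs are spacelike with $H=1$, so $u-u^0$ solves a linear, locally uniformly elliptic equation with no zeroth order term. The maximum principle gives $u=u^0$.
\end{proof}

\end{document}
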